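\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools,bm,natbib,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vq}{\bm{q}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\FL}{F_{\mathrm{Lor}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Universality in Autobidding Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the continuous-time dynamics of autobidders who maximize value under a return-on-spend constraint in second-price auctions. Anagnostides, Gemp, Piliouras, and Spendlove (2026) showed that, with at least $2d$ autobidders, these dynamics can approximately simulate $d$-dimensional systems whose nonlinearities are uncoupled. They asked whether coupled systems, such as Lorenz's, can be simulated even approximately.

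We prove that \emph{every} smooth $d$-dimensional system can be simulated \emph{exactly}, on any bounded region, by $d+1$ autobidders. The simulation takes place on an invariant hypersurface that attracts nearby trajectories exponentially fast, and the number $d+1$ is optimal.

For the Lorenz system we go further. Three autobidders, with no reserve prices, approximate it well enough to have a robust strange attractor. With finitely many items, their dynamics still have positive topological entropy. In smooth markets, chaos is impossible with fewer than three autobidders.
\end{abstract}

\tableofcontents
\clearpage

\section{Introduction}
\label{sec:intro}

Many bids in online advertising are now placed by software. An advertiser states a goal, typically to collect as much value as possible at a prescribed \emph{return-on-spend (RoS)}, and an \emph{autobidder} pursues it across a large number of auctions~\citep{Aggarwal19,Aggarwal24}. The standard strategy is a feedback loop with one parameter. All values are scaled by a multiplier, which goes up when the constraint is slack and down when it is violated.

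These loops are coupled through the auction, so together they form a dynamical system. \citet{Leme24} showed that in smooth markets the bounded trajectories of two autobidders converge, that three can cycle, and that larger markets can simulate linear systems and Boolean gates. \citet{AGPS26} then proved that autobidding dynamics can approximately simulate bounded systems of the form
\begin{equation}
\label{eq:uncoupled}
\frac{dx_i}{dt}=\sum_{j=1}^d A_{ij}x_j+h_i(x_i),\qquad i=1,\dots,d.
\end{equation}
They applied this to Chua's circuit and gave numerical evidence that its chaos survives the approximation.

That work leaves three gaps. First, \eqref{eq:uncoupled} excludes products of different variables; its authors pose going beyond this class, and simulating the Lorenz system in particular, as open problems. Second, the simulation has an error, so theorems about the target system do not automatically carry over to the market. Third, it uses $2d$ autobidders plus auxiliary ones, which leaves open how small a chaotic market can be.

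\subsection{Our results: exact universality and minimal chaos}

We close all three gaps, in the same model.

\subsubsection{Exact simulation of arbitrary systems}

Our main result (Theorem~\ref{thm:main}) applies to any $C^{d+1}$ vector field $F$ on a bounded region of $\R^d$. After shifting and rescaling the region, we construct a market with $d+1$ autobidders in which the first $d$ multipliers obey $d\vx/dt=F(\vx)$ with no error, provided that the last multiplier is suitably initialized. If it is slightly off, the trajectory still converges exponentially fast to a true solution of the target system. With $d$ autobidders this is impossible in general, even if arbitrary continuous changes of coordinates are allowed (Proposition~\ref{prop:lower}).

\begin{center}
\begin{tabular}{lccc}
\hline
 & Target systems & Error & Autobidders\\
\hline
\citet{AGPS26} & of the form \eqref{eq:uncoupled} & $\epsilon$ & at least $2d$\\
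Theorem~\ref{thm:main} & all $C^{d+1}$ & none & $d+1$ (optimal)\\
Corollary~\ref{cor:continuous} (finitely many items) & all continuous & $\epsilon$ & $d+1$\\
Proposition~\ref{prop:noreserve} (no reserve prices) & all $C^{d+1}$ & none & $d+2$\\
Proposition~\ref{prop:uncoupled} & \eqref{eq:uncoupled}, Lipschitz & none & $2d$\\
\hline
\end{tabular}
\end{center}

\paragraph{Proof of the simulation result}
The source of coupled nonlinearities is the second price itself. An autobidder who always wins a family of items pays the integral of a \emph{maximum} of its rivals' bids, which is a nonlinear function of all their multipliers $\vm_{-i}$. If the density of items could be negative, this would produce any smooth function $G_i(\vm_{-i})$. To keep the density nonnegative we add a large background market whose total price is $\lambda\sqrt{1+\|\vm_{-i}\|^2}$.

The background would normally overwhelm $G_i$. On a sphere $\|\vm\|=R$, however, it equals a decreasing function of $m_i$ alone, and such a function can be refunded using reserve prices. We obtain the utilities
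\[
u_i(\vm)=\lambda\Big(\sqrt{1+R^2-m_i^2}-\sqrt{1+\|\vm_{-i}\|^2}\Big)+G_i(\vm_{-i}).
\]
The first term vanishes on the sphere and pushes nearby points toward it. On the sphere, $\vm_{-i}$ determines $\vm$, so the functions $G_i$ can describe any tangent vector field.

\subsubsection{Chaos with three autobidders}

Theorem~\ref{thm:main} reproduces the Lorenz system with four autobidders. A different construction uses only three, and no reserve prices. In suitable coordinates its vector field is arbitrarily close to Lorenz's, together with any number of derivatives (Theorem~\ref{thm:three}). By the theorem of \citet{Tucker02}, the market has a strange attractor. This settles the number of autobidders needed for continuous-time chaos in smooth markets.

We then remove the continuum of items. Finite markets have discontinuous utilities, but we show that their trajectories are nevertheless unique and depend continuously on the initial point (Lemma~\ref{lem:wellposed}). This lets us prove positive topological entropy for a market with three autobidders, finitely many items, and no reserve prices (Theorem~\ref{thm:finite}). We use no numerical computation beyond that contained in Tucker's published proof.

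\subsection{Related work}

\paragraph{Autobidding dynamics}
The model is due to \citet{Leme24}, and the closest result to ours is Theorem~3.7 of \citet{AGPS26}. We borrow the reserve-price gadget of the latter paper (Lemma~\ref{lem:own}). Proposition~\ref{prop:uncoupled} also builds on its negation gadget and on the linear gadget of the former. \citet{AGPS26} additionally prove chaos for discrete-time dynamics with large learning rates, a setting we do not consider. \citet{Gaitonde23} and \citet{Lucier24} give welfare guarantees that do not require convergence. For budget pacing, \citet{Afiouni26} give conditions for convergence by separating the effect of a rival's bid into a price effect and a displacement effect. In their terms, the autobidders of Theorem~\ref{thm:main} interact only through prices, while Section~\ref{sec:three} relies on displacement.

\paragraph{Competitive systems and universality}
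\citet{Smale76} embedded an arbitrary flow on a simplex as an attracting invariant set of a competitive system with one more dimension. Our attracting hypersurface follows his idea. Smale could choose the vector field freely, whereas ours must come from a nonnegative supply of items, and this is what leads us to a sphere. Competitive flows in $\R^3$ have zero entropy (see \citealp{Sheng23}), so Section~\ref{sec:three} has to leave the competitive regime. For replicator dynamics in matrix games, approximate universality was proved by \citet{Andrade21}.

\paragraph{Expected maxima}
The function $\vy\mapsto\mathbb{E}\max(1,y_1Z_1,\dots,y_kZ_k)$ is known in extreme value theory as the max-characteristic function of $Z$. \citet{Falk17} give an inversion formula for it. Lemma~\ref{lem:inversion} is a version of that inversion for signed densities.

\section{Preliminaries}
\label{sec:prelims}

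We first describe the market and then its dynamics. The facts we need about the Lorenz system are collected in Appendix~\ref{app:background}. Throughout, $\|\cdot\|$ is the Euclidean norm and $[n]=\{1,\dots,n\}$.

\subsection{Second-price markets with RoS constraints}

There are $n$ autobidders. An \emph{item} is a vector $(r,v_1,\dots,v_n)\in\R_{\ge0}^{n+1}$ listing a reserve price and the autobidders' values; entries we do not mention are zero. An \emph{instance} is a nonnegative Borel measure $\mu$ on items with $\int(r+\sum_iv_i)\,d\mu<\infty$. As in \citet{AGPS26}, this allows a continuum of items. The instance is \emph{finite} if $\mu$ has finite support.

Autobidder $i$ has a multiplier $m_i>0$ and bids $m_iv_i$. Each item goes to a highest bid, where the reserve counts as a bid of the seller. If $\chi_i$ is the share of the item that $i$ receives, the utility of $i$ is
\[
u_i(\vm)\defeq\int\chi_i\,(v_i-p_i)\,d\mu,\qquad p_i\defeq\max\Big\{r,\max_{j\ne i}m_jv_j\Big\}.
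\]
With RoS targets normalized to $1$, the constraint of $i$ reads $u_i\ge0$. An instance is \emph{tie-free} on a set $Q$ if, for each $\vm\in Q$, the highest bid is unique on $\mu$-almost every item. In that case $u$ is continuous on $Q$ and does not depend on tie breaking. Adding instances adds their utilities.

\begin{remark}[Normalization]
\label{rem:normalize}
Multiplying an item by $c>0$ and dividing its mass by $c$ leaves all utilities unchanged. Hence any instance can be rewritten as a finite measure on $[0,1]^{n+1}$, and any finite instance as a list of items with unit supply.
\end{remark}

Looking at one item at a time shows that $u_i\ge0$ when $m_i\le1$, and that $u_i$ is nonincreasing in $m_i$ on $[1,\infty)$. We will also use the VCG form of the payments. Let
\[
W(\vm)\defeq\int\max\{r,m_1v_1,\dots,m_nv_n\}\,d\mu,\qquad \nu_i\defeq\int\chi_iv_i\,d\mu,
\]
and let $W_{-i}$ be $W$ with $m_i$ set to $0$. On every item, $\chi_i(m_iv_i-p_i)$ equals the highest bid minus $p_i$. Therefore, however ties are split,
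\begin{equation}
\label{eq:vcg}
u_i(\vm)=W(\vm)-W_{-i}(\vm)-(m_i-1)\nu_i.
\end{equation}
Keeping the allocation fixed gives $W(\vm')\ge W(\vm)+\langle\nu,\vm'-\vm\rangle$ for all $\vm'$. Thus $\nu\ge0$ is a subgradient of $W$ at $\vm$, and $\nu=\nabla W(\vm)$ wherever $W$ is differentiable.

\subsection{Autobidding dynamics}

We study the system introduced by \citet{Leme24},
\begin{equation}
\label{eq:dynamics}
\frac{dm_i}{dt}=u_i(\vm),\qquad i\in[n].
\end{equation}
In a finite instance, trajectories can be pushed onto a tie from both sides, and a fixed tie-breaking rule may then admit no solution. We follow the usual convention for discontinuous equations~\citep{Filippov88}. A \emph{solution} is an absolutely continuous curve that satisfies~\eqref{eq:dynamics} at almost every time, for some split of the tied items among the highest bids. This includes every solution under uniform tie breaking. The freedom in the split creates no ambiguity.

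\begin{lemma}[Well-posedness]
\label{lem:wellposed}
For every instance and compact box $Q\subset(1,\infty)^n$ there are $C,L$ such that any two solutions satisfy $\|\vm(t)-\vm'(t)\|\le Ce^{Lt}\|\vm(0)-\vm'(0)\|$ for $t\ge0$, as long as they stay in $Q$. In a finite instance, a solution starts from each interior point of $Q$ and continues for as long as it does not reach $\partial Q$.
\end{lemma}

A continuum of items can be discretized without adding autobidders.

\begin{lemma}[Discretization]
\label{lem:discretize}
Let an instance with utilities $u$ be tie-free on a compact set $Q$, and let $\delta>0$. There is a finite instance with the same autobidders whose utility vector is within $\delta$ of $u$ throughout $Q$, under every split of ties. If the original instance has no reserve prices, neither does the finite one.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:prelims}.

\section{Simulating arbitrary systems exactly}
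\label{sec:exact}

This section proves the main theorem, shows that its number of autobidders is optimal, and derives three variants.

\subsection{Simulating every smooth system}

The target is a system $d\vx/dt=F(\vx)$ in $\R^d$. Write $K\defeq[1.05,1.95]^d$.

\begin{assumption}
\label{ass:smooth}
The vector field $F:\R^d\to\R^d$ is $C^{d+1}$ and vanishes outside $K$.
\end{assumption}

The condition on the support is only a normalization. Given a $C^{d+1}$ field defined near a compact set of interest, shift and rescale that set into $[1.1,1.9]^d$ and multiply the field by a cutoff that equals $1$ near the set.

Let $Q\subset(1,\infty)^n$ be a compact box. We call $f:Q\to\R$ \emph{implementable for $i$} if some instance is tie-free on $Q$ and has $u_i=f$ and $u_j=0$ for all $j\ne i$ there. Sums and positive multiples of such functions are implementable for $i$.

\subsubsection{Dependence on one's own multiplier}

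The first gadget is Lemma~3.2 of \citet{AGPS26}, together with constants.

\begin{lemma}
\label{lem:own}
Every nonincreasing Lipschitz function of $m_i$ is implementable for $i$.
\end{lemma}

\begin{proof}
Let $[a,b]$ be the range of $m_i$, so $a>1$. An item with $v_i=1$ and no reserve implements the constant $1$. With reserve $(1+a)/2$ it implements a negative constant. Hence all constants are implementable. Given a nonincreasing Lipschitz $h$, take items with $v_i=1$ and reserve $r\in[a,b]$, with density $h'(r)/(1-r)\ge0$. They give utility $\int_a^{m_i}h'(r)\,dr=h(m_i)-h(a)$.
\end{proof}

\subsubsection{Coupled nonlinearities}

The second gadget makes the payment of one autobidder a prescribed function of all the other multipliers. For a function $P$ of $k$ variables, define
\[
\rho_P\defeq(-1)^k\,\partial_1\cdots\partial_k\big(P-\langle\vy,\nabla P\rangle\big).
\]
Let $H(\vy)\defeq\sqrt{1+\|\vy\|^2}$. Since $H-\langle\vy,\nabla H\rangle=1/H$, we have
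\begin{equation}
\label{eq:positive}
\rho_H(\vs)=1\cdot3\cdots(2k-1)\,\frac{s_1\cdots s_k}{(1+\|\vs\|^2)^{k+1/2}}>0\qquad\text{on }(0,\infty)^k.
\end{equation}

\begin{lemma}[Inversion]
\label{lem:inversion}
Let $P$ be either $H$ or a $C^{k+1}$ function with compact support in $(0,\infty)^k$. For every $\vy\in[0,\infty)^k$,
\[
\int_{(0,\infty)^k}\max\Big\{1,\frac{y_1}{s_1},\dots,\frac{y_k}{s_k}\Big\}\,\rho_P(\vs)\,d\vs=P(\vy).
\]
\end{lemma}

\begin{proof}
Put $T\defeq P-\langle\vy,\nabla P\rangle$. This function and its mixed partial derivatives vanish at infinity. Integrating one variable at a time gives $\int_{\vs\ge\vy}\rho_P=T(\vy)$, and in particular $\int\rho_P=P(0)$. Next,
\[
\max\Big\{1,\max_j\frac{y_j}{s_j}\Big\}=1+\int_0^1\big(1-\mathbf{1}\{\vs\ge t\vy\}\big)\frac{dt}{t^2}.
\]
Integrate this against $\rho_P$. We may exchange the integrals because $\rho_P$ is either nonnegative or continuous with compact support in the open orthant. The result is
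\[
P(0)+\int_0^1\frac{P(0)-T(t\vy)}{t^2}\,dt=P(0)+\int_0^1\frac{d}{dt}\,\frac{P(t\vy)-P(0)}{t}\,dt=P(\vy),
\]
where the boundary term at $t=0$ vanishes because $\nabla P(0)=0$.
\end{proof}

\begin{lemma}[Price gadget]
\label{lem:price}
Let $G$ be a $C^n$ function with compact support in $(0,\infty)^{n-1}$. For all sufficiently large $\lambda$, the function $G(\vm_{-i})-\lambda H(\vm_{-i})$ is implementable for $i$.
\end{lemma}

\begin{proof}
By~\eqref{eq:positive}, $\rho_H$ is bounded below on the support of $\rho_G$, so $\rho\defeq\lambda\rho_H-\rho_G\ge0$ for large $\lambda$. Let $b>1$ bound all multipliers in $Q$. Take items indexed by $\vs=(s_j)_{j\ne i}$, with density $\rho$ and
\[
r=1,\qquad v_j=1/s_j\quad(j\ne i),\qquad v_i=b\max\Big\{1,\max_{j\ne i}1/s_j\Big\}.
\]
The total value is finite by Lemma~\ref{lem:inversion} at $\vy=(1,\dots,1)$. Since $m_i>1$, autobidder $i$ is the unique highest bidder on every item, so the others have utility $0$. By Lemma~\ref{lem:inversion}, its total payment is $\lambda H(\vm_{-i})-G(\vm_{-i})$. Its total value is a constant, which we cancel using Lemma~\ref{lem:own}.
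\end{proof}

\subsubsection{Assembling the market}

Set $n=d+1$ and write $\vm=(\vx,m_n)$. Define
\[
R^2\defeq4d+4,\quad M^2\defeq3d+4,\quad \zeta(\vx)\defeq\sqrt{R^2-\|\vx\|^2},\quad Q\defeq[1.01,1.99]^d\times[2,M].
\]
On $[1.01,1.99]^d$ we have $2<\zeta<M$. The set $\Gamma\defeq\{(\vx,\zeta(\vx)):\vx\in K\}$ is therefore a piece of the sphere of radius $R$ lying in the interior of $Q$.

\begin{theorem}[Exact simulation]
\label{thm:main}
Let $F$ satisfy Assumption~\ref{ass:smooth}, and let $\gamma>0$. There is an instance with $d+1$ autobidders, tie-free and with $C^{d+1}$ utilities on $Q$, that has the following properties.
\begin{enumerate}
\item If $\vm(0)\in\Gamma$, the solution of~\eqref{eq:dynamics} stays in $\Gamma$, and its first $d$ coordinates satisfy $d\vx/dt=F(\vx)$ at all times.
\item There are $\Delta_0,C>0$ such that the following holds whenever $\vx(0)\in K$ and $\Delta\defeq|m_n(0)-\zeta(\vx(0))|\le\Delta_0$. The solution stays in $Q$, and some solution $\vy$ of $d\vy/dt=F(\vy)$ satisfies
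\[
\big\|\vm(t)-\big(\vy(t),\zeta(\vy(t))\big)\big\|\le C\Delta e^{-\gamma t}\qquad\text{for all }t\ge0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Construction.} On $S\defeq\{\vm\in(0,\infty)^n:\|\vm\|=R\}$ consider the field
\[
V(\vm)\defeq\Big(F(\vx),\,-\frac{\langle\vx,F(\vx)\rangle}{m_n}\Big).
\]
It satisfies $\langle\vm,V(\vm)\rangle=0$ and is supported in the compact set $\Gamma$. For each $i\in[n]$, the projection $\vm\mapsto\vm_{-i}$ is a diffeomorphism from $S$ onto an open subset of $(0,\infty)^d$. Hence there is a $C^{d+1}$ function $G_i$, with compact support in $(0,\infty)^d$, such that $G_i(\vm_{-i})=V_i(\vm)$ on $S$.

The function $m_i\mapsto\sqrt{1+R^2-m_i^2}$ is smooth and decreasing on $Q$. For all large $\lambda$, Lemmas~\ref{lem:own} and~\ref{lem:price} therefore give a tie-free instance whose utilities on $Q$ are
\begin{equation}
\label{eq:utilities}
u_i(\vm)=\lambda\sqrt{1+R^2-m_i^2}-\lambda H(\vm_{-i})+G_i(\vm_{-i})=-\lambda\kappa_i(\vm)E(\vm)+G_i(\vm_{-i}).
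\end{equation}
Here $E(\vm)\defeq\|\vm\|^2-R^2$ and $\kappa_i(\vm)\defeq\big(\sqrt{1+R^2-m_i^2}+H(\vm_{-i})\big)^{-1}>0$.

\emph{Exactness.} On $\Gamma$ we have $E=0$, so $u=V$. A solution $\vx(t)$ of the target system that starts in $K$ stays in $K$, and the curve $(\vx(t),\zeta(\vx(t)))$ has velocity $V$. It is thus the solution of~\eqref{eq:dynamics}, which proves the first claim.

\emph{Attraction.} Let $L$ be a Lipschitz constant of $F$. Increasing $\gamma$ only strengthens the claim, so assume $\gamma\ge2L$. Write $G(\vm)\defeq(G_i(\vm_{-i}))_{i\in[n]}$. For $\vm\in Q$, let $\vm^\circ\defeq(\vx,\zeta(\vx))\in S$. Since $E(\vm)=m_n^2-\zeta(\vx)^2$,
\begin{equation}
\label{eq:distance}
4\|\vm-\vm^\circ\|\le|E(\vm)|\le2M\|\vm-\vm^\circ\|.
\end{equation}
The function $\langle\vm,G(\vm)\rangle$ is Lipschitz on $Q$ and vanishes at $\vm^\circ$, so its absolute value is at most $C_1|E|$. Also $\sum_im_i\kappa_i\ge c_0>0$ on $Q$. Neither $C_1$ nor $c_0$ depends on $\lambda$, and we fix $\lambda$ so large that $2\lambda c_0-2C_1\ge\gamma$. Then~\eqref{eq:utilities} gives, on $Q$,
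\begin{equation}
\label{eq:estimates}
E\,\langle\nabla E,u\rangle\le-\gamma E^2,\qquad\|(u_1,\dots,u_d)(\vm)-F(\vx)\|\le C_2|E|
\end{equation}
for some $C_2$. The second bound uses~\eqref{eq:distance} and $G(\vm^\circ)=V(\vm^\circ)$. Consequently, while the solution is in $Q$,
\[
|E(\vm(t))|\le2M\Delta e^{-\gamma t},\qquad\frac{d\vx}{dt}=F(\vx)+\omega(t),\qquad\|\omega(t)\|\le C_3\Delta e^{-\gamma t}.
\]
Whenever a coordinate $x_i$ is outside $[1.05,1.95]$, we have $F(\vx)=0$. So $x_i$ leaves that interval by at most $C_3\Delta/\gamma$. Moreover $m_n$ stays within $M\Delta/2$ of $\zeta(\vx)$. For small $\Delta_0$ the solution never reaches $\partial Q$, and the bounds hold for all $t\ge0$.

It remains to find $\vy$. On continuous curves $\vz:[0,\infty)\to\R^d$ with finite norm $\sup_te^{\gamma t}\|\vz(t)\|$, consider the map
\[
(\mathcal{T}\vz)(t)\defeq-\int_t^\infty\big(F(\vx(s)+\vz(s))-F(\vx(s))-\omega(s)\big)\,ds.
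\]
Its Lipschitz constant is at most $L/\gamma\le1/2$, and $\mathcal{T}0$ has norm at most $C_3\Delta/\gamma$. Hence it has a fixed point $\vz$ of norm at most $2C_3\Delta/\gamma$. Differentiating shows that $\vy\defeq\vx+\vz$ solves $d\vy/dt=F(\vy)$. For small $\Delta_0$ this curve stays in $[1,2]^d$, where $\zeta$ is Lipschitz. Together with~\eqref{eq:distance}, this proves the second claim.
\end{proof}

In particular, four autobidders reproduce the Lorenz system exactly on any bounded region. More generally, by Whitney's embedding theorem, every smooth flow on a closed manifold is smoothly conjugate to autobidding dynamics restricted to an invariant submanifold.

\subsection{The extra autobidder is necessary}

The obstruction is that autobidding dynamics cannot expand volume when the multipliers exceed $1$. \citet{Leme24} used the same property in their analysis of two autobidders.

\begin{proposition}
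\label{prop:lower}
Consider an instance with $n\le d$ autobidders whose utilities are $C^1$ on an open set $\Omega\subset(0,\infty)^n$. Let $B$ be the open unit ball in $\R^d$. No continuous injection $h:B\to\Omega$ maps the solutions of $d\vx/dt=\vx$ to solutions of~\eqref{eq:dynamics}.
\end{proposition}

\begin{proof}
Suppose $h$ does. By invariance of domain, $n=d$ and $h$ is an open map. If $h_i(0)\le1$ for some $i$, choose $\vx$ with $h_i(\vx)<h_i(0)$. Since $u_i\ge0$ when $m_i\le1$, the backward trajectory satisfies $h_i(e^{-t}\vx)\le h_i(\vx)$ for all $t\ge0$. This contradicts continuity at $0$.

Hence $h(B')\subset(1,\infty)^d$ for a small ball $B'$ around $0$, and $\operatorname{div}u\le0$ on $h(B')$. In time $t$ the flow carries $h(e^{-t}B')$ onto $h(B')$ without leaving $h(B')$. Liouville's formula gives $0<\operatorname{vol}h(B')\le\operatorname{vol}h(e^{-t}B')$, but the right side tends to $0$.
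\end{proof}

\subsection{Finite markets, reserve prices, and Chua's circuit}
\label{sec:variants}

If a small error is allowed, we need neither smoothness nor a continuum of items. The next corollary extends the approximate simulation of \citet{AGPS26} from~\eqref{eq:uncoupled} to all continuous fields. In their setting, a robust boundedness assumption keeps the trajectory in the cube forever.

\begin{corollary}
\label{cor:continuous}
Let $F:[1.1,1.9]^d\to\R^d$ be continuous and $\epsilon>0$. There is a finite instance with $d+1$ autobidders in which every solution starting on $\Gamma$ satisfies $\|d\vx/dt-F(\vx)\|\le\epsilon$ at almost every time, for as long as $\vx$ remains in $[1.1,1.9]^d$.
\end{corollary}

\begin{proof}
Choose $\tilde F$ satisfying Assumption~\ref{ass:smooth} and within $\epsilon/2$ of $F$ on the cube. Apply Theorem~\ref{thm:main} to $\tilde F$, and then Lemma~\ref{lem:discretize} with accuracy $\delta$. By~\eqref{eq:estimates}, solutions in $Q$ satisfy $d|E|/dt\le-\gamma|E|+O(\delta)$ almost everywhere. As $E$ starts at $0$, it stays $O(\delta)$ uniformly in time. For small $\delta$ this keeps $m_n$ in $(2,M)$, and~\eqref{eq:estimates} gives $\|d\vx/dt-\tilde F(\vx)\|=O(\delta)\le\epsilon/2$.
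\end{proof}

One more autobidder can take over the role of the reserve prices. Here we claim exactness only, and not attraction.

\begin{proposition}
\label{prop:noreserve}
Let $F$ satisfy Assumption~\ref{ass:smooth}. There is an instance with autobidders $0,1,\dots,d+1$ and no reserve prices in which $\{2\}\times\Gamma$ is forward invariant and $d\vx/dt=F(\vx)$ on it.
\end{proposition}

Finally, the systems~\eqref{eq:uncoupled} can be simulated exactly even when they are not smooth.

\begin{proposition}
\label{prop:uncoupled}
Consider~\eqref{eq:uncoupled} with Lipschitz functions $h_i$. There is an instance with $2d$ autobidders such that, for every solution $\vx(t)$ in $[1.1,1.9]^d$, the multipliers $(x_i(t),3-x_i(t))_{i\in[d]}$ solve~\eqref{eq:dynamics}.
\end{proposition}

Chua's circuit has this form with $d=3$, and \citet{Galias97} proved that it has positive topological entropy for suitable parameters. His theorem therefore applies directly to a market with six autobidders. The two propositions are proved in Appendix~\ref{app:exact}.

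\section{Chaos with three autobidders}
\label{sec:three}

We now turn to the Lorenz vector field
\[
\FL(x,y,z)\defeq\big(10(y-x),\ 28x-y-xz,\ xy-\tfrac83z\big).
\]
It contracts volume, so the obstruction of Proposition~\ref{prop:lower} does not apply. No item in this section has a reserve price. We work in the box $Q\defeq[\frac32,\frac52]^3$ around $\vm^*\defeq(2,2,2)$, where all ratios $m_i/m_j$ lie in $[\frac35,\frac53]$.

\subsection{Recovering the Lorenz attractor}

Consider the coordinates
\[
\xi_1=x,\qquad\xi_2=z-\tfrac1{20}x^2,\qquad\xi_3=\tfrac{19}6x-10y,
\]
of which the second is a classical substitution for this system. This change of variables has a polynomial inverse, and it turns the Lorenz system into
\begin{equation}
\label{eq:cascade}
\frac{d\xi_1}{dt}=-(a_2+a_3)\xi_1-\xi_3,\qquad\frac{d\xi_2}{dt}=-a_2\xi_2+G_2(\xi_1),\qquad\frac{d\xi_3}{dt}=-a_3\xi_3+G_3(\xi_1,\xi_2),
\end{equation}
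where
\[
a_2=\tfrac83,\qquad a_3=\tfrac{25}6,\qquad G_2=\tfrac{13}{15}\xi_1^2,\qquad G_3=-\tfrac{10745}{36}\xi_1+10\xi_1\xi_2+\tfrac12\xi_1^3.
\]
Each nonlinearity now depends only on earlier variables. We will set $m_i=2+\delta_i\xi_i$ with $\delta_3\ll\delta_2\ll\delta_1\ll1$. On these scales, the nonlinearities require only a small perturbation of a market that supplies the three damping terms.

\subsubsection{Damping}

For nonempty $T\subseteq\{2,3\}$, consider items indexed by $\vs\in D_T\defeq\prod_{j\in T}(0,2^{j-1})$, with $v_1=1$ and $v_j=1/s_j$ for $j\in T$. Let $\mu_T$ be the instance with density $\prod_{j\in T}s_j$ on $D_T$. It is tie-free. The density is chosen so that each $j\in T$ breaks even at $m_j=2$, whatever the other multipliers in $Q$.

\begin{lemma}
\label{lem:damping}
For $\eta>0$, the instance $2a_2\mu_{\{2\}}+2a_3\mu_{\{3\}}+\eta\mu_{\{2,3\}}$ has smooth utilities $u^0$ on $Q$. For $j\in\{2,3\}$ we have $u^0_j=(2-m_j)\varphi_j(\vm)$ with $\varphi_j$ smooth. As $\eta\to0$,
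\[
\varphi_j(\vm^*)\to a_j,\qquad\partial_1u_1^0(\vm^*)\to-(a_2+a_3).
\]
\end{lemma}

\begin{proof}
Fix $j\in T$ and the other coordinate of $\vs$, if there is one. This fixes the highest competing bid $p\ge m_1$. Autobidder $j$ wins when $s_j<m_j/p$, and $m_j/p<2$. Integrating over $s_j$ gives
\[
\int_0^{m_j/p}\Big(\frac1s-p\Big)s\,ds=\frac{m_j(2-m_j)}{2p}.
\]
In $\mu_{\{j\}}$ we have $p=m_1$, so $u_j=(2-m_j)\,m_j/(2m_1)$, and the factor $m_j/(2m_1)$ equals $\frac12$ at $\vm^*$. In the same instance, $u_1=\int_{m_j/m_1}^{2^{j-1}}(s-m_j)\,ds$. Thus $\partial_1u_1=(m_j/m_1-m_j)\,m_j/m_1^2$, which equals $-\frac12$ at $\vm^*$.

It remains to check smoothness for $\mu_{\{2,3\}}$. With $\{j,k\}=\{2,3\}$, its utilities are
\begin{align*}
u_j&=\frac{m_j(2-m_j)}2\int_0^{2^{k-1}}\frac{s\,ds}{\max\{m_1,m_k/s\}},\\
u_1&=m_2^2m_3^2\int_{1/m_1}^{2/m_2}\int_{1/m_1}^{4/m_3}\big(t_2t_3-\max\{t_2,t_3\}\big)\,dt_3\,dt_2,
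\end{align*}
where $t_j=s_j/m_j$. Throughout $Q$ we have $m_k/m_1<2$ and $1/m_1<2/m_2<4/m_3$. The order of the breakpoints therefore never changes, and both integrals are polynomials in the $m_i$ and $1/m_i$.
\end{proof}

\subsubsection{Nonlinear terms}

Utilities are linear in the density, so they also make sense for signed densities on $D_T$.

\begin{lemma}
\label{lem:steering}
Let $i\in\{2,3\}$, let $T=\{2,\dots,i\}$, and let $g$ be a polynomial in $\vm_{<i}=(m_1,\dots,m_{i-1})$. There is a smooth signed density with compact support in $D_T$ whose utilities $U$ are smooth on $Q$, vanish for autobidders $j>i$, and satisfy $U_i(\vm)=g(\vm_{<i})$ whenever $\vm\in Q$ and $m_i=2$.
\end{lemma}

\begin{proof}
Let $f(\vy)\defeq\int_0^1g(t\vy)\,dt$, so that $f+\langle\vy,\nabla f\rangle=g$. The function $\tilde W(\vm)\defeq m_if(2\vm_{<i}/m_i)$ is homogeneous of degree one. When $m_i=2$,
\[
\tilde W-(m_i-1)\partial_i\tilde W=2f-\big(f-\langle\vy,\nabla f\rangle\big)=g\qquad\text{at }\vy=\vm_{<i}.
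\]
Choose a smooth $w$ with compact support in $(0,2)^{i-1}$ that equals $\tilde W(1,\cdot)$ near $[\frac35,\frac53]^{i-1}$, and take the density $\rho_w$. By Lemma~\ref{lem:inversion}, the function $W$ of this signed instance is $m_1w(\vm_T/m_1)$, which equals $\tilde W$ near $Q$. For $j\in T$ we have $W_{-j}=0$, because $w$ vanishes on the boundary of the orthant. Letting $m_1\to0$ shows that $W_{-1}=0$, because $w$ is bounded.

The positive and negative parts of the density are tie-free, so~\eqref{eq:vcg} holds for each with $\nu=\nabla W$. Subtracting gives $U_j=\tilde W-(m_j-1)\partial_j\tilde W$ on $Q$ for $j\le i$. An autobidder $j>i$ wins none of these items.
\end{proof}

\subsubsection{Separating the scales}

\begin{theorem}[Three autobidders can have a Lorenz attractor]
\label{thm:three}
Let $\mathcal{K}\subset\R^3$ be a closed ball, $k\ge1$, and $\epsilon>0$. There is an instance with three autobidders and no reserve prices, tie-free and with smooth utilities $u$ on $Q$, and a polynomial diffeomorphism $\Psi$ of $\R^3$ that maps $\mathcal{K}$ into the interior of $Q$, such that
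\[
\big\|(D\Psi)^{-1}(u\circ\Psi)-\FL\big\|_{C^k(\mathcal{K})}\le\epsilon.
\]
In particular, for some such instance the dynamics~\eqref{eq:dynamics} have a Lorenz-like attractor (Appendix~\ref{app:background}). It attracts an open set of initial multipliers, is topologically transitive, and is sensitive to initial conditions.
\end{theorem}

\begin{proof}
We choose small positive parameters $\eta,\delta_1,\delta_2,\delta_3$ in this order, each depending on the previous ones. Let $\Psi$ send $(x,y,z)$ to the point with $m_i=2+\delta_i\xi_i$. It maps $\mathcal{K}$ into the interior of $Q$ once the $\delta_i$ are small. The map $(x,y,z)\mapsto\xi$ is fixed, so it suffices to approximate~\eqref{eq:cascade} in $C^k$ on a given compact set of $\xi$'s.

\emph{The instance.} Start from the instance of Lemma~\ref{lem:damping}. Apply Lemma~\ref{lem:steering} to the polynomials
\[
g_2=G_2\Big(\frac{m_1-2}{\delta_1}\Big),\qquad g_3=G_3\Big(\frac{m_1-2}{\delta_1},\frac{m_2-2}{\delta_2}\Big).
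\]
This gives signed densities $\rho^{(2)},\rho^{(3)}$ with utilities $U^{(2)},U^{(3)}$. The first depends only on $\delta_1$, and the second only on $\delta_1,\delta_2$. Add $\delta_2\rho^{(2)}$ to the density of $2a_2\mu_{\{2\}}$, and $\delta_3\rho^{(3)}$ to that of $\eta\mu_{\{2,3\}}$. The original densities are bounded below on compact subsets of their domains, so the sums are nonnegative for small $\delta_2$ and $\delta_3$.

Finally, add one item with $v_1=2\delta_1/\delta_3-u_1^0(\vm^*)$ and $v_3=\delta_1/\delta_3$. For small $\delta_3$ we have $v_1/v_3>5/3$, so autobidder $1$ wins it throughout $Q$. This item adds $v_1-m_3v_3=-\delta_1\xi_3-u_1^0(\vm^*)$ to $u_1$.

\emph{The limit.} In the coordinates $\xi$, the dynamics~\eqref{eq:dynamics} read
\begin{align*}
\frac{d\xi_1}{dt}&=\frac{u_1^0(\vm)-u_1^0(\vm^*)}{\delta_1}-\xi_3+\frac{\delta_2}{\delta_1}U_1^{(2)}(\vm)+\frac{\delta_3}{\delta_1}U_1^{(3)}(\vm),\\
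\frac{d\xi_2}{dt}&=-\varphi_2(\vm)\,\xi_2+U_2^{(2)}(\vm)+\frac{\delta_3}{\delta_2}U_2^{(3)}(\vm),\\
\frac{d\xi_3}{dt}&=-\varphi_3(\vm)\,\xi_3+U_3^{(3)}(\vm).
\end{align*}
We take four successive limits. Each holds in $C^k$ on the compact set, because in each of the first three steps the remaining functions of $\vm$ are smooth and independent of the parameter sent to $0$.
\begin{enumerate}
\item As $\delta_3\to0$, the terms with a factor $\delta_3$ disappear and $m_3$ becomes $2$. The term $U_3^{(3)}$ becomes $g_3(m_1,m_2)=G_3(\xi_1,\xi_2)$.
\item As $\delta_2\to0$, the term with a factor $\delta_2$ disappears and $m_2$ becomes $2$. The term $U_2^{(2)}$ becomes $g_2(m_1)=G_2(\xi_1)$.
\item As $\delta_1\to0$, the difference quotient becomes $\partial_1u_1^0(\vm^*)\,\xi_1$, and $\varphi_j(\vm)$ becomes $\varphi_j(\vm^*)$.
\item As $\eta\to0$, these three coefficients tend to those of~\eqref{eq:cascade}, by Lemma~\ref{lem:damping}.
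\end{enumerate}
The iterated limit is~\eqref{eq:cascade}. Choosing $\eta$, then $\delta_1$, then $\delta_2$, then $\delta_3$ makes each of the four errors as small as desired. The last assertion follows from Theorem~\ref{thm:tucker}, with $k=1$ and $\mathcal{K}$ large.
\end{proof}

Two autobidders with $C^1$ utilities generate a planar flow, and the Poincar\'e--Bendixson theorem rules out such an attractor. Three is therefore the minimum.

\subsection{Finitely many items}

Discretizing the market makes its vector field discontinuous, so Theorem~\ref{thm:tucker} no longer applies. A horseshoe, however, survives any uniformly small perturbation that still has a continuous return map, and Lemma~\ref{lem:wellposed} provides that continuity.

\begin{theorem}[Chaos in a finite market]
\label{thm:finite}
There is an instance with three autobidders, finitely many items, and no reserve prices, together with a compact forward invariant set $X\subset(\frac32,\frac52)^3$, such that the solutions of~\eqref{eq:dynamics} starting in $X$ are unique and form a continuous semiflow with positive topological entropy.
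\end{theorem}

The proof is in Appendix~\ref{app:three}.

\section{Conclusions}

On bounded regions, second-price autobidding can reproduce any smooth dynamics exactly, at the cost of one extra dimension, and that cost cannot be avoided in general. Chaos already occurs with three autobidders and needs neither reserve prices nor a continuum of items. Any general convergence theorem for three or more autobidders must therefore restrict the valuations.

Our markets are designed for the purpose. In the three-bidder construction the multipliers oscillate with small amplitude, and we do not bound the number of items in Theorem~\ref{thm:finite}. It remains open how few items suffice for chaos, and whether $d+1$ autobidders are universal without reserve prices.

\appendix

\section{Further background}
\label{app:background}

This section states the published results on the Lorenz system that Section~\ref{sec:three} uses.

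\subsection{Lorenz-like attractors}

By a \emph{Lorenz-like attractor} of a smooth flow in $\R^3$ we mean a singular hyperbolic attractor containing an equilibrium. This is a compact invariant set that attracts a neighborhood, has a dense nonconstant orbit, and contains at least one equilibrium, all its equilibria being hyperbolic. Over it, the tangent bundle has a dominated splitting into a uniformly contracted line and a plane on which area grows exponentially. The notion is invariant under diffeomorphisms. Such attractors are sensitive to initial conditions~\citep{APPV09}.

\begin{theorem}[\citealp{Tucker02,MPP04}; see {\citealp[Section~2]{AM17}}]
\label{thm:tucker}
There is a closed ball in $\R^3$ such that every smooth vector field sufficiently $C^1$-close to $\FL$ on this ball has a Lorenz-like attractor in its interior.
\end{theorem}

\subsection{Horseshoes and topological entropy}

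A singular hyperbolic attractor in dimension three is the homoclinic class of a hyperbolic periodic orbit~\citep{Arroyo07,AP10}. The Lorenz flow $\phi_t$ thus has a hyperbolic periodic orbit with a transverse homoclinic orbit. The Birkhoff--Smale construction~\citep{Smale67}, applied on a plane transverse to the periodic orbit, gives a horseshoe in the following form.

\begin{theorem}[Horseshoe in the Lorenz flow]
\label{thm:horseshoe}
There exist
\begin{itemize}
\item an affine function $\ell$ on $\R^3$ and a relatively open set $O\subset\{\ell=0\}$ on which $\langle\nabla\ell,\FL\rangle>0$;
\item coordinates $(\alpha,\beta)$ on $O$ whose range contains the square $[-1,1]^2$;
\item disjoint compact strips $N_0,N_1$ in this square, each bounded by two \emph{sides} that are graphs of continuous functions of $\beta\in[-1,1]$;
\item a continuous function $\tau>0$ on $N\defeq N_0\cup N_1$ with $P(p)\defeq\phi_{\tau(p)}(p)\in O$,
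\end{itemize}
such that the following holds.
\begin{itemize}
\item[\textup{(H)}] For $a\in\{0,1\}$, the map $P$ sends $N_a$ into $\{|\beta|<1\}$, one side of $N_a$ into $\{\alpha<-1\}$, and the other side into $\{\alpha>1\}$.
\end{itemize}
\end{theorem}

For a continuous semiflow on a compact set, let $s(t,\kappa)$ be the largest number of orbits such that any two are more than $\kappa$ apart at some time in $[0,t]$. The \emph{topological entropy} is $\lim_{\kappa\to0}\limsup_{t\to\infty}t^{-1}\log s(t,\kappa)$. It is invariant under conjugacy.

\section{Omitted proofs}

\subsection{Proofs from Section~\ref{sec:prelims}}
\label{app:prelims}

\begin{proof}[Proof of Lemma~\ref{lem:wellposed}]
Substitute $m_i=1+q_i^2/4$ with $q_i>0$, which is a bi-Lipschitz change of coordinates on $Q$. By~\eqref{eq:vcg}, a solution satisfies, almost everywhere,
\[
\frac{dq_i}{dt}=b_i(\vq)-g_i,\qquad b_i(\vq)\defeq\frac{2(W-W_{-i})(\vm)}{q_i},\qquad g_i\defeq\frac{q_i\nu_i}2.
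\]
The map $b$ is $L$-Lipschitz for some $L$, since $W$ and $W_{-i}$ are Lipschitz. As $\nu$ is a nonnegative subgradient and $q\mapsto q^2/4$ is convex,
\[
W(\vm')-W(\vm)\ge\sum_i\nu_i(m_i'-m_i)\ge\langle g,\vq'-\vq\rangle.
\]
Adding the same inequality with the two solutions exchanged gives $\langle g-g',\vq-\vq'\rangle\ge0$. Hence $\frac d{dt}\|\vq-\vq'\|^2\le2L\|\vq-\vq'\|^2$, and Gr\"onwall's inequality proves the first claim.

In a finite instance, the set of utility vectors obtained from all splits of ties at $\vm$ is nonempty, compact, and convex. As a function of $\vm$ it is locally bounded and has a closed graph. Differential inclusions with these properties have local solutions, which extend up to the boundary of any compact domain~\citep[Section~7]{Filippov88}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:discretize}]
By Remark~\ref{rem:normalize}, assume that $\mu$ is a finite measure on $[0,1]^{n+1}$. Let $\mu_k$ be the finite instance obtained by rounding every entry of every item down to a multiple of $1/k$. Zero reserves remain zero.

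Suppose no $\mu_k$ works. Then there are points $\vm^k\in Q$ and utility vectors $w^k$ of $\mu_k$ at $\vm^k$ with $\|w^k-u(\vm^k)\|>\delta$. Pass to a subsequence with $\vm^k\to\vm$. Almost every item has a unique highest bid at $\vm$. For large $k$, its rounded version has the same unique winner (possibly the seller) at $\vm^k$, and the value and price converge. Dominated convergence gives $w^k\to u(\vm)$. Since also $u(\vm^k)\to u(\vm)$, this is a contradiction.
\end{proof}

\subsection{Proofs from Section~\ref{sec:exact}}
\label{app:exact}

\begin{proof}[Proof of Proposition~\ref{prop:noreserve}]
Take the instance of Theorem~\ref{thm:main}, and keep the notation $\vm=(\vx,m_n)$. Replace each reserve $r$ by a value $v_0=r/2$ for a new autobidder $0$. When $m_0=2$, the other utilities are unchanged. For $\vm\in Q$, autobidder $0$ wins only those items of the continua in Lemma~\ref{lem:own} that have $r>m_i$. Its utility $f(\vm)$ is a sum of terms $\int_{r>m_i}(r/2-m_i)\rho_i(r)\,dr$, with $\rho_i$ smooth on the range of $m_i$. So $f$ is smooth on $Q$. It suffices to cancel $f$ on $\Gamma$ without affecting the others.

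The map $\vm\mapsto\vx/m_n$ is a diffeomorphism from $S$ to $(0,\infty)^d$. Hence there is a smooth $g$ with compact support in $(0,\infty)^d$ such that $m_ng(\vx/m_n)=f(\vm)$ on $\Gamma$. For large $\Lambda$, add items indexed by $\vs\in(0,\infty)^d$ with density $\Lambda\rho_H+\rho_g\ge0$ and
\[
v_n=1,\qquad v_j=1/s_j\quad(j\in[d]),\qquad v_0=0.6\max\{M,2/s_1,\dots,2/s_d\}.
\]
At $m_0=2$, autobidder $0$ wins all of them. By Lemma~\ref{lem:inversion} it pays $\Pi(\vm)\defeq\Lambda\|\vm\|+m_ng(\vx/m_n)$ and receives value $0.6\,\Pi(\bar\vm)$, where $\bar\vm\defeq(2,\dots,2,M)$. Since $\|\bar\vm\|^2=7d+4<2R^2$, this value is less than $\Lambda R$ for large $\Lambda$. One more item, valued only by autobidder $0$, raises it to $\Lambda R$. On $\{2\}\times\Gamma$ we now have $u_0=f+\Lambda R-\Pi=0$. The claim follows from Theorem~\ref{thm:main} and the uniqueness in Lemma~\ref{lem:wellposed}.
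\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uncoupled}]
Absorb $A_{ii}x_i$ into $h_i$, let $\lambda$ exceed the Lipschitz constants of the $h_i$, and write $A_{ij}=A_{ij}^+-A_{ij}^-$ with $A_{ij}^\pm\ge0$. Denote the multipliers by $x_i,\bar x_i\in[1.1,1.9]$, and prescribe
\begin{align*}
u_i&=\lambda(3-x_i-\bar x_i)+h_i(x_i)+\sum_{j\ne i}\big(A_{ij}^+(3-\bar x_j)-A_{ij}^-x_j\big),\\
\bar u_i&=\lambda(3-x_i-\bar x_i)-h_i(3-\bar x_i)+\sum_{j\ne i}\big(A_{ij}^-(3-\bar x_j)-A_{ij}^+x_j\big).
\end{align*}
Each utility is a nonincreasing Lipschitz function of the autobidder's own multiplier, plus terms $-cm$ with $c\ge0$ and $m$ a rival's multiplier. The first part is implementable by Lemma~\ref{lem:own}. Up to a constant, $-cm$ is implemented by an item worth $2c$ to the autobidder and $c$ to the rival, which the former always wins. When $\bar x_j=3-x_j$ for all $j$, the utility $u_i$ is the right side of~\eqref{eq:uncoupled} and $\bar u_i=-u_i$.
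\end{proof}

\subsection{Proofs from Section~\ref{sec:three}}
\label{app:three}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take the horseshoe of Theorem~\ref{thm:horseshoe} and set $T\defeq1+\max_N\tau$. Let $\mathcal{K}$ be a ball whose interior contains $\phi_t(N)$ for all $t\in[0,T]$. For any $\epsilon>0$, Theorem~\ref{thm:three} followed by Lemma~\ref{lem:discretize} gives a finite instance with three autobidders and no reserve prices such that, in the coordinates $p=\Psi^{-1}(\vm)$, every solution in $\mathcal{K}$ satisfies
\[
\|dp/dt-\FL(p)\|\le\epsilon\qquad\text{almost everywhere.}
\]
Here the accuracy of the discretization is chosen after $\Psi$ is fixed. By Lemma~\ref{lem:wellposed}, these solutions $\hat\phi_t(p)$ exist, are unique, and are continuous in $(t,p)$. By Gr\"onwall's inequality, for small $\epsilon$, $p\in N$, and $t\in[0,T]$, they remain in $\mathcal{K}$ and within $O(\epsilon)$ of $\phi_t(p)$.

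\emph{The return map.} Choose $c>0$ and $0<t_*<\min\{1,\min_N\tau\}$ such that $\langle\nabla\ell,\FL(\phi_t(p))\rangle\ge2c$ whenever $p\in N$ and $|t-\tau(p)|\le t_*$. For small $\epsilon$, the function $t\mapsto\ell(\hat\phi_t(p))$ increases at rate at least $c$ on this window and changes sign there. Its unique zero $\hat\tau(p)=\tau(p)+O(\epsilon)$ is continuous in $p$, and
\begin{equation}
\label{eq:transverse}
|\ell(\hat\phi_t(p))|\ge c\,|t-\hat\tau(p)|\qquad\text{whenever }|t-\hat\tau(p)|\le t_*/2.
\end{equation}
The map $\hat P(p)\defeq\hat\phi_{\hat\tau(p)}(p)$ is continuous and uniformly $O(\epsilon)$-close to $P$. Condition (H) consists of strict inequalities on compact sets, so we can fix $\epsilon$ small enough that $\hat P$ maps $N$ into $O$ and satisfies (H).

\emph{Itineraries.} We use the standard crossing argument for topological horseshoes~\citep{Kennedy01}. Call a path in $[-1,1]^2$ a \emph{crossing} if it joins the edges $\alpha=\pm1$. For either $a$, a crossing has a subpath in $N_a$ joining the two sides of $N_a$. By (H), the image of this subpath under $\hat P$ contains a crossing. By induction and compactness, for each sequence $(a_j)_{j\ge0}$ in $\{0,1\}$ there is a point $p$ with $\hat P^j(p)\in N_{a_j}$ for all $j$.

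Let $Z$ be the compact set of points whose iterates under $\hat P$ all lie in $N$. Then
\[
X'\defeq\{\hat\phi_t(p):p\in Z,\ 0\le t\le\hat\tau(p)\}
\]
is compact and forward invariant. We set $X\defeq\Psi(X')$.

\emph{Entropy.} Let $v$ bound the speed of solutions in $\mathcal{K}$, and put $C\defeq\|\nabla\ell\|/c$. Choose $\kappa>0$ so small that $C\kappa\le t_*/4$, and that any two points of $N$ within distance $(1+vC)\kappa$ lie in the same strip and have values of $\hat\tau$ within $t_*/4$ of each other.

Suppose the orbits of $p,p'\in Z$ stay within $\kappa$ of each other on $[0,kT]$. Let $t_j\defeq\sum_{i<j}\hat\tau(\hat P^i(p))\le jT$, and define $t_j'$ likewise. We claim that $|t_j-t_j'|\le C\kappa$ for $0\le j\le k$. This is clear for $j=0$. If it holds for some $j<k$, then
\[
\|\hat P^j(p)-\hat P^j(p')\|\le(1+vC)\kappa.
\]
These two points therefore lie in the same strip, and $|t_{j+1}-t_{j+1}'|\le t_*/2$. Since $\ell(\hat\phi_{t_{j+1}}(p))=0$, we have $|\ell(\hat\phi_{t_{j+1}}(p'))|\le\|\nabla\ell\|\kappa$. Applying~\eqref{eq:transverse} at the point $\hat P^j(p')$ gives $|t_{j+1}-t_{j+1}'|\le C\kappa$, which completes the induction.

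In particular, the itineraries of $p$ and $p'$ agree in their first $k$ symbols. All $2^k$ words occur, so $s(kT,\kappa)\ge2^k$. The topological entropy is at least $(\log2)/T>0$.
\end{proof}

\end{document}
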